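\documentclass[letterpaper,oneside]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Nar}{Nar}
\DeclareMathOperator{\Krew}{Krew}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Fix}{Fix}

\title[An elementary approach to $q$-Kreweras numbers]{An elementary approach to
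$q$-Kreweras numbers for coincidental Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim attached a $q$-Kreweras number to every irreducible character of a Coxeter group of
type $A_{n-1}$, $BC_n$, $H_3$, or $I_2(m)$. He established their closed formulas,
integrality, positivity, relation with $q$-Narayana numbers, and cyclic sieving. We prove
all of these results by elementary means. They rest on two product formulas for Green
functions, which in type $BC_n$ come from a single partial fraction recursion. We use no
Springer theory, no point counts, and no computer calculation.
\end{abstract}

\setcounter{tocdepth}{1}
\setcounter{section}{-1}
\maketitle
\renewcommand\contentsname{}
\tableofcontents

\section{Introduction}

The non-crossing partitions of $n$ points on a circle are counted by the Catalan number.
Sorting them by the number of blocks gives the Narayana numbers, and sorting them by the
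sizes of the blocks gives the Kreweras numbers \cite{kre72}.

These numbers have $q$-analogues for reflection groups. If $W$ is a finite Coxeter group
with exponents $e_1,\ldots,e_r$, its $q$-Catalan number with parameter $t$ is
\[\Cat(W,t;q)=\prod_{j=1}^r\frac{1-q^{t+e_j}}{1-q^{1+e_j}}.\]
When $W$ is coincidental, meaning that the exponents are in arithmetic progression, this
is a sum of $q$-Narayana numbers, each given by a product \cite{rss}. For Weyl groups,
Reiner and Sommers \cite{rs18}, building on \cite{som11}, obtained $q$-Kreweras numbers
by expanding a graded character $\cH_t$ in the Green functions of Springer theory.

Kim \cite{kim20} expanded $\cH_t$ in Shoji's Green functions attached to limit symbols
\cite{sho04} instead. This gives a number $\Krew(W,\chi,t;q)$ for every coincidental
Coxeter group $W$ and every $\chi\in\Irr(W)$. His proofs in type $BC_n$ combine the
exotic Springer correspondence \cite{kat09,ah08}, the Springer correspondence in
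characteristic $2$, a theorem of Spaltenstein \cite{spa91}, a point count of Sun
\cite{sun11}, and the comparison of nilpotent cones in \cite{ahs11}. In types $H_3$ and
$I_2(m)$ he relies on computer algebra.

Our goal is to obtain his results directly from the definition of the Green functions.
We prove the following for all four types.
\begin{enumerate}[label=\textbullet]
\item Theorem \ref{thm:formula}: a closed formula for $\Krew(W,\chi,t;q)$.
\item Theorem \ref{thm:int}: $\Krew(W,\chi,t;q)\in\bZ[q]$ for very good $t$.
\item Theorem \ref{thm:pos}: a nonzero $\Krew(W,\chi,t;q)$ lies in $\bN[q]$ exactly when
$\chi$ comes from a parabolic subgroup.
\item Theorem \ref{thm:nar}: the $q$-Kreweras numbers refine the $q$-Narayana numbers.
\item Theorem \ref{thm:cyc}: they exhibit cyclic sieving on chains of non-crossing
partitions.
\end{enumerate}

The Green functions form an orthogonal basis. As in \cite{som11}, a coefficient of
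$\cH_t$ is therefore an inner product divided by a norm. Theorem \ref{thm:key} gives a
product formula for each of these two quantities. In type $BC_n$ both come from one
recursion, Lemma \ref{lem:rec}. In types $H_3$ and $I_2(m)$ we write down the orthogonal
basis in a form that can be checked by hand. The relation with $q$-Narayana numbers then
needs no case analysis: it compares two expansions of $\Cat(W,t;q)$ in one basis of
polynomials in $q^t$.

Several ideas are borrowed. The bilinear form is the graded Euler form used by Kato
\cite{kat15}. Our formula \eqref{eq:defK} for the Green functions of type $BC_n$ is
Shoji's \cite[proof of Proposition 3.3]{sho04}; see also \cite{fi,sho17,os}. Partial
fractions are the classical tool for Hall--Littlewood functions \cite[III.2]{mac95}, and
Shoji used them to obtain closed formulas with several alphabets \cite{sho01,sho17}. We
do not assume these results of Shoji. What we add is a choice of the number of variables
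for which the partial fractions leave no remainder, and a short evaluation of the two
products. The dihedral Green functions go back to Achar and Aubert \cite{aa08}. For
cyclic sieving in types $A$ and $BC$ we follow the method of \cite{rs18}, but we include
the count of fixed points. Besides textbook material, we quote only Solomon's formula,
Kreweras's enumeration, and Armstrong's model for chains of non-crossing partitions.

Sections \ref{sec:def} and \ref{sec:coin} fix notation. In Section \ref{sec:kre} we state
the theorems and give the arguments common to all types. Sections \ref{sec:A} to
\ref{sec:I} complete the proofs one type at a time.

\section{Definitions and notations}\label{sec:def}

Let $\bN=\{0,1,2,\ldots\}$. We write $[k]_x=(1-x^k)/(1-x)$, $[k]=[k]_q$,
$[k]!=[1][2]\cdots[k]$, and $(x;q)_k=\prod_{i=0}^{k-1}(1-xq^i)$. For a sequence
$\mathbf m=(m_1,m_2,\ldots)$ in $\bN$ with sum $|\mathbf m|\le M$, we put
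\[\binom{M}{\mathbf m}=\frac{M!}{(M-|\mathbf m|)!\prod_p m_p!},\qquad
\qbinom{M}{\mathbf m}_q=\frac{[M]!}{[M-|\mathbf m|]!\prod_p [m_p]!}.\]
For a partition $\lambda$, we denote the conjugate by $\lambda^T$ and the multiplicity of
the part $p>0$ by $m_\lambda(p)$. For any sequence $\alpha$, the index of its last
nonzero entry is $\ell(\alpha)$.

For $\alpha,\beta\in\bZ^N$ we write $\beta\le\alpha$ if $z^{\beta-\alpha}$ is a product
of ratios $z_j/z_i$ with $i<j$. This is the dominance order. If $\beta<\alpha$, we call
$z^\beta$ \emph{lower} than $z^\alpha$. The coefficient of $z^\alpha$ in $F$ is
$[z^\alpha]F$.

We identify graded representations of $W$ with their characters. All of these are real,
and we set $\br{F,G}=|W|^{-1}\sum_wF(w)G(w)$.

\begin{lem}\label{lem:q} Let $A$ and $B$ be positive integers.
\begin{enumerate}
\item If $A\equiv B\pmod d$, then at a primitive $d$-th root of unity $[A]/[B]$ takes the
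value $A/B$ if $d\mid A$, and the value $1$ otherwise.
\item If $\gcd(a,b)=1$, $ab\mid A$, and $B\in a\bN+b\bN$, then
$[A][B]/([a][b])\in\bN[q]$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is clear. For (2), each element of $\Gamma=a\bN+b\bN$ is uniquely $ia+jb$ with
$0\le i<b$ and $j\geq0$. So the quotient is
$[A/ab]_{q^{ab}}(1-q^B)\sum_{x\in\Gamma}q^x$. Finally, $B+\Gamma$ is a cofinite subset of
$\Gamma$.
\end{proof}

\section{Coincidental Coxeter groups}\label{sec:coin}

\subsection{Classification}
Throughout, $W$ is one of the groups below. It has rank $r$, reflection representation
$V$, sign character $\eps$, Coxeter number $h$, and exponents $e_j=1+(j-1)g$ for
$1\le j\le r$. We put $e_0=0$. The last column defines the \emph{very good} positive
integers $t$.
\[\begin{array}{|c|c|c|c|c|}\hline
W&r&g&h&t\text{ very good}\\\hline
A_{n-1}&n-1&1&n&\gcd(t,n)=1\\
BC_n&n&2&2n&t\text{ odd}\\
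H_3&3&4&10&t\equiv1,5,9\pmod{10}\\
I_2(m),\ m\ge2&2&m-2&m&t\equiv\pm1\pmod m\\\hline
\end{array}\]
In each case, a very good $t\le e_l$ is one of $e_1,\ldots,e_l$.

\subsection{Irreducible representations}
For $\chi\in\Irr(W)$, let $b(\chi)$ be the lowest degree in which $\chi$ occurs in
$S^*(V)$. See \cite[Chapter 5]{gp00} for the values below. We order $\Irr(W)$ totally as
in \cite{kim20}.
\begin{enumerate}
\item Type $A_{n-1}$: the characters are $\chi^\lambda$ for $\lambda\vdash n$, and
$b(\chi^\lambda)=\sum(i-1)\lambda_i$. Take any linear extension of the dominance order.
\item Type $BC_n$: we encode a bipartition $(\mu,\nu)$ of $n$ as
$\alpha=(\mu_1,\nu_1,\mu_2,\nu_2,\ldots)$. So the characters $\chi^\alpha$ are indexed by
the sequences in $\bN$ with sum $n$ and $\alpha_i\ge\alpha_{i+2}$. We have
$b(\chi^\alpha)=b(\alpha):=\sum(i-1)\alpha_i$. Take any linear extension of the dominance
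order.
\item Type $H_3$: with $\phi_{d,b}$ of dimension $d$ and $b(\phi_{d,b})=b$, the order is
\[\phi_{1,0}>\phi_{3,1}>\phi_{5,2}>\phi_{4,3}>\phi_{3,3}>\phi_{4,4}>\phi_{5,5}>
\phi_{3,6}>\phi_{3,8}>\phi_{1,15}.\]
\item Type $I_2(m)$: the characters are $\phi_{1,0}$, $\phi_{2,i}$ for $0<i<m/2$,
$\phi'_{1,m/2}$ and $\phi''_{1,m/2}$ if $m$ is even, and $\phi_{1,m}$. Larger $b$ means
lower in the order, and the tie is broken either way.
\end{enumerate}

\subsection{Parabolic subgroups}
Kim's map $\Phi$ from classes of parabolic subgroups to $\Irr(W)$ is as follows. In type
$A_{n-1}$ it sends the Young subgroup $\sym_\lambda$ to $\chi^\lambda$. In type $BC_n$,
let $P=BC_{a_0}\times\sym_{a_1}\times\cdots\times\sym_{a_k}$ with
$a_1\ge\cdots\ge a_j>a_0\ge a_{j+1}\ge\cdots\ge a_k$. Then $\Phi(P)=\chi^\alpha$, where
\begin{equation}\label{eq:Phi}
\alpha=(a_0,\ a_1-a_0,\ a_0,\ \ldots,\ a_j-a_0,\ a_0,\ 0,\ a_{j+1},\ \ldots,\ 0,\ a_k).
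\end{equation}
In types $H_3$ and $I_2(m)$, the map is given by the last columns of the tables in
\ref{sec:Hkre} and \ref{sec:Ikre}.

\section{$q$-Kreweras numbers attached to limit symbols}\label{sec:kre}

\subsection{Green functions attached to limit symbols}\label{sec:green}
We define a class function and a symmetric bilinear form by
\[\Lambda_y(w)=\det{}_V(1-yw),\qquad (F,G)=\br{\Lambda_qF,G}.\]
Thus $\Lambda_y=\sum_i(-y)^i\wedge^iV$ and $S^*(V)=1/\Lambda_q$. We shall use the
identity $\eps\Lambda_y=(-y)^r\Lambda_{1/y}$ and Solomon's formula \cite{sol63}
\begin{equation}\label{eq:sol}
\br{\Lambda_y/\Lambda_q,1}=\prod_{j=1}^r\frac{1-yq^{e_j}}{1-q^{1+e_j}}.
\end{equation}

The Lusztig--Shoji algorithm \cite[Theorem 5.4]{sho01} starts from a scalar multiple
$\Omega$ of the matrix $(\br{\eps\psi/\Lambda_q,\psi'})_{\psi,\psi'\in\Irr(W)}$. It finds
the unique factorization $\Omega=UDU^T$ with $D$ diagonal, $U_{\chi\chi}=q^{b(\chi)}$, and
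$U_{\psi\chi}=0$ for $\psi<\chi$. The Green functions are
$Q_\chi=\sum_\psi U_{\psi\chi}\psi$.

Up to a scalar, $\Omega^{-1}$ is the matrix of multiplication by $\Lambda_{1/q}$. So the
equation $U^T\Omega^{-1}U=D^{-1}$ says that the functions
\[K_\chi(q)=q^{b(\chi)}Q_\chi(1/q)\]
are the Gram--Schmidt basis for $(\ ,\ )$. That is, they are the unique pairwise
orthogonal family with $K_\chi\in\chi+\mathrm{span}\{\psi\mid\psi>\chi\}$.

\begin{thm}\label{thm:key}
For each $\chi\in\Irr(W)$ there are integers $0\le k\le l=l(\chi)\le r$ and
$f_1,\ldots,f_k>0$ such that
\[\br{K_\chi,\Lambda_y}=q^{b(\chi)}\prod_{j=1}^l(1-yq^{-e_j}),\qquad
(K_\chi,K_\chi)=\prod_{i=1}^k(1-q^{f_i}).\]
Moreover, $k=l$ if and only if $\chi\in\im\Phi$.
\end{thm}

We prove this, with explicit $l$ and $f_i$, at the start of each of Sections \ref{sec:A}
to \ref{sec:I}. The lowest character $\eps$ can be treated now. By \eqref{eq:sol} with
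$y=0$, the function $\eps\prod_j(1-q^{1+e_j})/\Lambda_q$ contains $\eps$ with coefficient
$1$. It is orthogonal to every $\psi\ne\eps$, so it is $K_\eps$. By \eqref{eq:sol} again,
$\br{K_\eps,\Lambda_y}=\prod_j(q^{e_j}-y)$. Thus $k=l=r$ and $f_j=1+e_j$.

\subsection{$q$-Kreweras numbers}
For $t\in\bZ_{>0}$ let $\cH_t=\Lambda_{q^t}/\Lambda_q$. The $q$-Kreweras numbers are
defined by
\[\cH_t=\sum_{\chi\in\Irr(W)}\Krew(W,\chi,t;q)\,Q_\chi.\]

\begin{thm}\label{thm:formula} With the notation of Theorem \ref{thm:key},
\[\Krew(W,\chi,t;q)=q^{r(t-1)-2b(\chi)}\,
\frac{\prod_{j=1}^l(1-q^{e_j-t})}{\prod_{i=1}^k(1-q^{-f_i})}.\]
In particular, it vanishes only for $t\in\{e_1,\ldots,e_l\}$.
\end{thm}
\begin{proof}
We have $(\cH_t,K_\chi)=\br{\Lambda_{q^t},K_\chi}$, so orthogonality gives
\[\cH_t=\sum_\chi q^{b(\chi)}\frac{\prod_j(1-q^{t-e_j})}{\prod_i(1-q^{f_i})}K_\chi.\]
Replacing $q$ by $1/q$ turns $\cH_t$ into $q^{-r(t-1)}\cH_t$ and $K_\chi$ into
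$q^{-b(\chi)}Q_\chi$.
\end{proof}

\begin{thm}\label{thm:int}
If $t$ is very good, then $\Krew(W,\chi,t;q)\in\bZ[q]$ for every $\chi$.
\end{thm}
We check this in each type, where we may assume $t>e_{l(\chi)}$.

\subsection{Positivity of $q$-Kreweras numbers}
\begin{thm}\label{thm:pos}
Let $t$ be very good. If $t\le e_{l(\chi)}$, then $\Krew(W,\chi,t;q)=0$. Otherwise,
$\Krew(W,\chi,t;q)\in\bN[q]$ if and only if $\chi\in\im\Phi$.
\end{thm}

Let $t>e_l$. If $\chi\notin\im\Phi$, then $k<l$, so the nonzero polynomial
$\Krew(W,\chi,t;q)$ vanishes at $q=1$ and has a negative coefficient. If
$\chi\in\im\Phi$, then
\begin{equation}\label{eq:R}
\Krew(W,\chi,t;q)=q^{r(t-1)-2b(\chi)}R_\chi(1/q),\qquad
R_\chi(q)=\prod_{j=1}^l\frac{[t-e_j]}{[f_j]}.
\end{equation}
So it only remains to check in each type that $R_\chi\in\bN[q]$.

\begin{rmk}
The case $t\le e_{l(\chi)}$ is not set apart in \cite[Theorem 3.4]{kim20}. It has to be,
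since the zero polynomial lies in $\bN[q]$ for every $\chi$.
\end{rmk}

\subsection{Relation with $q$-Narayana numbers}
For $0\le k\le r$, the $q$-Narayana number of \cite{rss} is
\[\Nar(W,k,t;q)=q^{(t-gk-1)(r-k)}\qbinom{r}{k}_{q^g}
\prod_{j=1}^k\frac{1-q^{t-e_j}}{1-q^{1+e_j}}.\]

\begin{thm}\label{thm:nar} We have
\[\Nar(W,k,t;q)=\sum_{\br{Q_\chi,V}|_{q=1}=k}\Krew(W,\chi,t;q).\]
\end{thm}
\begin{proof}
The coefficients of $y^0$ and $y^1$ in Theorem \ref{thm:key} give $\br{Q_\chi,1}=1$ and
$\br{Q_\chi,V}=q^{e_1}+\cdots+q^{e_{l(\chi)}}$. So the sum runs over $l(\chi)=k$, and by
\eqref{eq:sol},
\[\sum_\chi\Krew(W,\chi,t;q)=\br{\cH_t,1}=\Cat(W,t;q).\]
We also have $\sum_k\Nar(W,k,t;q)=\Cat(W,t;q)$. Indeed, this is the $q$-Chu--Vandermonde
identity \cite[(1.5.3)]{gr04}
\[\sum_{k=0}^r(xp^{-k})^{r-k}\qbinom{r}{k}_p\frac{(x;p^{-1})_k}{(z;p)_k}
=\frac{(xz;p)_r}{(z;p)_r}\]
at $p=q^g$, $x=q^{t-1}$, $z=q^2$.

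Now put $B_k(y)=y^{r-k}\prod_{j=1}^k(y-q^{e_j})$. Both $\Nar(W,k,t;q)$ and the
$q$-Kreweras numbers with $l(\chi)=k$ are multiples of $B_k(q^t)$ by factors independent
of $t$. The polynomials $B_0,\ldots,B_r$ vanish to different orders at $y=0$, so they are
linearly independent. Our two expansions of $\Cat(W,t;q)$ hold for all $t$, and therefore
they agree term by term.
\end{proof}

\subsection{Cyclic sieving}
Fix a Coxeter element $c$ and an integer $s\ge1$. The set $\NC^{(s)}(W)$ consists of the
chains $w_1\le\cdots\le w_s\le c$ in the absolute order. Such a chain is the same as a
factorization $c=w_1\delta_1\cdots\delta_s$ in which the reflection lengths add up to
$r$. The generator of $\bZ/sh$ acts by
\[(\delta_1,\ldots,\delta_s)\mapsto(c\delta_sc^{-1},\delta_1,\ldots,\delta_{s-1}),\]
and this preserves the conjugacy class of $w_1$ \cite[3.4]{arm09}. We say that $w$ has
\emph{type} $P$ if $V^w\in W\cdot V^P$. For $d\mid sh$, let $\Fix(P,d)$ be the number of
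chains with $w_1$ of type $P$ that are fixed by an element of order $d$.

\begin{thm}\label{thm:cyc}
If $d\mid sh$ and $\omega$ is a primitive $d$-th root of unity, then
\[\Krew(W,\Phi(P),sh+1;\omega)=\Fix(P,d).\]
\end{thm}

(The condition $d\mid sh$ is misprinted as $d\mid sh+1$ in \cite[Theorem 3.6]{kim20}.)
With $\chi=\Phi(P)$ and $t=sh+1$, the left side is
$\omega^{-2b(\chi)}R_\chi(\omega^{-1})$ by \eqref{eq:R}. So it suffices to check in each
type that, for every primitive $d$-th root $\omega$,
\begin{equation}\label{eq:cs}
R_\chi(\omega)=\Fix(P,d),\quad\text{and}\quad d\mid2b(\chi)\text{ whenever }
\Fix(P,d)\ne0.
\end{equation}

\section{Type $A_{n-1}$}\label{sec:A}

In this section $\lambda\vdash n$, $\ell=\ell(\lambda)$, and $m_p=m_\lambda(p)$.

\subsection{Green functions}\label{sec:Agreen}
Here the theory is classical. The Frobenius characteristic of $K_{\chi^\lambda}$ is
obtained from the Hall--Littlewood function $\mathsf Q_\lambda$ by the substitution
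$p_j\mapsto p_j/(1-q^j)$ on power sums. By \cite[III, (4.9) and \S2, Example 1]{mac95},
the $\mathsf Q_\lambda$ are orthogonal with norms $\prod_p(q;q)_{m_p}$, and
$p_j\mapsto(1-y^j)/(1-q^j)$ sends $\mathsf Q_\lambda$ to
$q^{b(\chi^\lambda)}(y;q^{-1})_\ell$. Since $(1-y)\Lambda_y(w)$ is the product of
$1-y^j$ over the cycle lengths $j$ of $w$, these facts read
\begin{equation}\label{eq:A}
(1-y)\br{K_{\chi^\lambda},\Lambda_y}=q^{b(\chi^\lambda)}(y;q^{-1})_\ell,\qquad
(1-q)(K_{\chi^\lambda},K_{\chi^\lambda})=\prod_p(q;q)_{m_p}.
\end{equation}
This is Theorem \ref{thm:key} with $k=l=\ell-1$. The method of the next section also
proves \eqref{eq:A}; see the remark at the end of \ref{sec:Bgreen}.

\subsection{$q$-Kreweras numbers and positivity}
Let $t\ge\ell$ be very good. Substituting $m_p=\lambda^T_p-\lambda^T_{p+1}$ and
$n+2b(\chi^\lambda)=\sum_p(\lambda^T_p)^2$ in Theorem \ref{thm:formula}, we get
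\[\Krew(W,\chi^\lambda,t;q)=q^{t(n-\ell)-\sum_p\lambda^T_p\lambda^T_{p+1}}R(q),\qquad
R=R_{\chi^\lambda}=\frac1{[t]}\qbinom{t}{\mathbf m}_q.\]
The exponent is nonnegative, as $\sum_p\lambda_p^T\lambda_{p+1}^T\le\ell(n-\ell)$.

The function $[t]R$ and the nonzero $[m_p]R$ are $q$-multinomial coefficients. Since
$\gcd(t,m_1,m_2,\ldots)$ divides $\gcd(t,n)=1$, it follows that $R$ is a polynomial. For
its signs we use a standard argument, see \cite{rsw04}. The $q$-multinomial coefficient
$[t]R$ is palindromic and unimodal \cite{sta89}. Hence
$R=(1-q)[t]R\cdot(1+q^t+q^{2t}+\cdots)$ has nonnegative coefficients up to half the
degree of $[t]R$. As $R$ is palindromic, $R\in\bN[q]$. This proves Theorems \ref{thm:int}
and \ref{thm:pos}.

\subsection{Cyclic sieving}\label{sec:Acyc}
Take $c=(1\,2\cdots n)$. Place $sn$ points on a circle, write $(j,i)$ for the point
$(j-1)s+i$ where $1\le i\le s$, and let $C$ be the rotation by one step. To a chain we
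attach the permutation $\delta:(j,i)\mapsto(\delta_i(j),i)$. By
\cite[Theorem 4.3.8]{arm09}, taking the cycles of $C\delta^{-1}$ is a bijection from
$\NC^{(s)}(W)$ to the non-crossing partitions whose block sizes are all divisible by $s$.

We have $(C\delta^{-1})^s(j,1)=(w_1(j),1)$, so the block sizes are $s$ times the cycle
lengths of $w_1$. The generator of $\bZ/sh$ replaces $\delta$ by $C\delta C^{-1}$, so it
acts by rotation.

Call a block \emph{central} if its convex hull contains the center of the circle. There
is at most one such block, and no other block is fixed by a nontrivial rotation. The next
lemma is the parenthesization argument of Reiner \cite{rei97} and Athanasiadis
\cite{ath98}.

\begin{lem}\label{lem:rot}
Let $D\ge2$ and $\sum_ppm_p\le M$. Among the non-crossing partitions of $DM$ points that
are invariant under rotation by $M$ steps, exactly $\binom{M}{\mathbf m}$ have $m_p$
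orbits of non-central blocks of size $p$ for every $p$.
\end{lem}
\begin{proof}
The other blocks in the orbit of a non-central block all lie in one gap of that block.
Label the point following this gap by the size of the block. This gives a partial
labeling of $\bZ/M$ with $m_p$ labels equal to $p$. There are $\binom M{\mathbf m}$ such
labelings, and we show by induction on $|\mathbf m|$ that each arises exactly once.

With no labels, all points form the central block. Otherwise, since the labels add up to
at most $M$, some label $p$ is followed by $p-1$ unlabeled points. These $p$ consecutive
points must form a block, because the first point skipped by that block would be labeled.
Deleting the orbit of this block is reversible and leaves a smaller instance.
\end{proof}

We now verify \eqref{eq:cs} for $P=\sym_\lambda$. Here
\[R=\frac{[sn][sn-1]\cdots[sn-\ell+2]}{\prod_p[m_p]!}.\]
For $d=1$, Kreweras's theorem \cite{kre72} says that $R(1)$ counts the non-crossing
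partitions of $sn$ points with block sizes $s\lambda_1,\ldots,s\lambda_\ell$.

Let $d\ge2$, and let $\rho$ be the sum of the remainders of the $m_p$ modulo $d$. The
numerator of $R$ has $\lceil(\ell-1)/d\rceil$ factors vanishing at $\omega$, and the
denominator has $(\ell-\rho)/d$. If $\rho\ge2$, then $R(\omega)=0$. There are no fixed
points either, as non-central blocks come in orbits of size $d$.

If $\rho\le1$, we can pair the factors by their residues modulo $d$, leaving at most a
factor $[1]$. Lemmas \ref{lem:q}(1) and \ref{lem:rot} then give
\[R(\omega)=\binom{sn/d}{\lfloor m_1/d\rfloor,\lfloor m_2/d\rfloor,\ldots}=\Fix(P,d).\]
In this case every $\lambda^T_p$ is $0$ or $1$ modulo $d$, so $d$ divides
$2b(\chi^\lambda)=\sum_p\lambda^T_p(\lambda^T_p-1)$.

\section{Type $BC_n$}\label{sec:B}

\subsection{Green functions}\label{sec:Bgreen}
Congruences between indices are modulo $2$. For $\beta=(\mu_1,\nu_1,\ldots)$ and
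variables $u=(u_1,\ldots,u_N)$, let
$s_\beta(u)=s_\mu(u_1,u_3,\ldots)s_\nu(u_2,u_4,\ldots)$ be the product of Schur
polynomials. It is $u^\beta$ plus lower monomials if $\ell(\beta)\le N$, and zero
otherwise. Summing over the characters of all the groups $BC_n$, we have
\begin{align}
\sum_\beta\br{\chi^\beta,\Lambda_y}s_\beta(u)
&=\prod_{i\text{ odd}}\frac1{1-u_i}\prod_{i\text{ even}}(1-yu_i),\label{eq:gen1}\\
\sum_{\beta,\beta'}(\chi^\beta,\chi^{\beta'})s_\beta(u)s_{\beta'}(z)
&=\prod_{i\equiv j}\frac1{1-u_iz_j}\prod_{i\not\equiv j}(1-qu_iz_j).\label{eq:gen2}
\end{align}
To see this, let $p_j^\pm(u)=\sum_{i\text{ odd}}u_i^j\pm\sum_{i\text{ even}}u_i^j$. By
the Frobenius formula \cite[I, Appendix B]{mac95}, $\sum_\beta\chi^\beta(w)s_\beta(u)$ is
the product of $p_j^\pm(u)$ over the signed cycles of $w$, where $j$ is the length and
$\pm$ the sign. Likewise $\Lambda_y(w)$ is the product of $1\mp y^j$. So the two left
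sides are the exponentials of $\sum_{j,\pm}(1\mp y^j)p_j^\pm(u)/2j$ and
$\sum_{j,\pm}(1\mp q^j)p_j^\pm(u)p_j^\pm(z)/2j$, which are the right sides.

Given $\alpha$, we take
\[N=\ell(\alpha)+1\]
variables. Expanding in the ratios $u_j/u_i$ with $i<j$, we define
\begin{equation}\label{eq:defK}
\Delta(u)=\frac{\prod_{i<j,\ i\equiv j}(1-u_j/u_i)}
{\prod_{i<j,\ i\not\equiv j}(1-qu_j/u_i)},\qquad
K_\alpha=\sum_\beta\big([u^\alpha]\Delta(u)s_\beta(u)\big)\chi^\beta.
\end{equation}
The series $\Delta$ is $1$ plus lower monomials. Each factor $q$ in it comes with a ratio
$u_j/u_i$, which raises the statistic $b$ of an exponent by at least $1$. Hence
\begin{equation}\label{eq:tri}
K_\alpha=\chi^\alpha+\sum_{\beta>\alpha}c_{\alpha\beta}\chi^\beta,\qquad
c_{\alpha\beta}\in\bZ[q]\text{ of degree at most }b(\alpha)-b(\beta).
\end{equation}
We shall see that $K_\alpha=K_{\chi^\alpha}$.

For power series $E(v),F(v)$ with constant term $1$ and $\alpha\in\bN^N$, put
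\[I_\alpha(E,F)=[u^\alpha]\,\Delta(u)E(u_1)F(u_2)E(u_3)F(u_4)\cdots.\]
Note that $I_\alpha=1$ if $\alpha$ is zero. A prime on a sequence means that its first
entry is deleted.

\begin{lem}\label{lem:rec} If $E(v)=c_0+\sum_kc_k/(1-x_kv)$, then
\[I_\alpha(E,F)=c_0\,\delta_{\alpha_1,0}\,I_{\alpha'}(F,E)
+\sum_kc_kx_k^{\alpha_1}\,I_{\alpha'}\!\left(\frac{F(v)}{1-qx_kv},\,(1-x_kv)E(v)\right).\]
\end{lem}
\begin{proof}
The factors of $\Delta$ involving $u_1$ are $G(1/u_1)$, where
\[G(x)=\prod_{j>1\text{ odd}}(1-xu_j)\prod_{j\text{ even}}\frac1{1-qxu_j}.\]
Since $\alpha_1\ge0$, the coefficient of $u_1^{\alpha_1}$ in $G(1/u_1)$ is
$\delta_{\alpha_1,0}$. In $G(1/u_1)/(1-xu_1)$ it is $x^{\alpha_1}G(x)$.
\end{proof}

\begin{lem}\label{lem:ext} With $l=\lfloor\ell(\alpha)/2\rfloor$, we have
$\br{K_\alpha,\Lambda_y}=q^{b(\alpha)}\prod_{j=1}^l(1-yq^{1-2j})$.
\end{lem}
\begin{proof}
Put $J_\alpha(x)=I_\alpha(1/(1-xv),1-yv)$. By \eqref{eq:gen1} we need $J_\alpha(1)$.
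Lemma \ref{lem:rec} gives
\[J_\alpha(x)=x^{\alpha_1}I_{\alpha'}\!\left(\frac{1-yv}{1-qxv},1\right),\]
which is $x^{\alpha_1}$ if $\alpha'$ is zero. Otherwise $(\alpha_2,\alpha_3)\ne(0,0)$,
and we apply the lemma again. The constant $c_0$ contributes a multiple of
$\delta_{\alpha_2,0}I_{\alpha''}(1,\,\cdot\,)$. This is a multiple of
$\delta_{\alpha_2,0}\delta_{\alpha_3,0}$, so it vanishes. The single pole gives
\[J_\alpha(x)=x^{\alpha_1}(qx)^{\alpha_2}\Big(1-\frac y{qx}\Big)J_{\alpha''}(q^2x).\]
This step can be repeated exactly $l$ times, and the formula follows.
\end{proof}

Let $G_N\subset\sym_N$ be the group of permutations that preserve parity. For $w\in G_N$,
let $o(w)$ be the number of pairs $i<j$ with $i\not\equiv j$ and $w(i)>w(j)$. Put
\[S(\alpha)=\sum_{w\in G_N,\ w\alpha=\alpha}\sgn(w)q^{o(w)}.\]

\begin{lem}\label{lem:orth}
The $K_\alpha$ are pairwise orthogonal, and $(K_\alpha,K_\alpha)=S(\alpha)$.
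\end{lem}
\begin{proof}
Take $z=(z_1,\ldots,z_N)$. By \eqref{eq:gen2} we have
$\sum_\beta(K_\alpha,\chi^\beta)s_\beta(z)=I_\alpha(E,F)$, where
\[E(v)=\frac{\prod_{j\text{ even}}(1-qz_jv)}{\prod_{j\text{ odd}}(1-z_jv)},\qquad
F(v)=\frac{\prod_{j\text{ odd}}(1-qz_jv)}{\prod_{j\text{ even}}(1-z_jv)}.\]
In Lemma \ref{lem:rec}, the pole of $E$ at $1/z_k$ has coefficient
\[c_k=\frac{\prod_{j\not\equiv k}(1-qz_j/z_k)}{\prod_{j\equiv k,\ j\ne k}(1-z_j/z_k)}.\]
Its effect is to delete $z_k$ from both series and to exchange them, so we can iterate.

The constant $c_0$ never contributes. At the $i$-th step there are $N-i+1$ variables
left. If this number is odd, the fraction being expanded is proper, so $c_0=0$. If it is
even, then $i\equiv\ell(\alpha)$ and $i\le\ell(\alpha)$, so $\alpha_i>0$. This is the
reason for our choice of $N$. Letting $z_{w(i)}$ be the variable deleted at the $i$-th
step, we obtain
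\begin{equation}\label{eq:sym}
\sum_\beta(K_\alpha,\chi^\beta)s_\beta(z)=\sum_{w\in G_N}w\big(z^\alpha/\Delta(z)\big).
\end{equation}

We expand $w(1/\Delta)$ in the ratios $z_j/z_i$ with $i<j$. The factor of a pair $i<j$
has leading term $1$ if $w(i)<w(j)$. If $w(i)>w(j)$, its leading term is
$-z_{w(i)}/z_{w(j)}$ when $i\equiv j$, and $-qz_{w(j)}/z_{w(i)}$ when $i\not\equiv j$.
The exponent of $z_{w(i)}$ in the product of these terms is
\[\sum_{j:\,w(j)<w(i)}(-1)^{i+j}-\sum_{j<i}(-1)^{i+j}=0,\]
because both sums are $-1$ for even $i$ and $0$ for odd $i$. So $w(1/\Delta)$ is
$\sgn(w)q^{o(w)}$ plus lower monomials. Also $w\alpha\le\alpha$, since
$\alpha_i\ge\alpha_{i+2}$.

Thus \eqref{eq:sym} is $S(\alpha)z^\alpha$ plus lower monomials. It follows that
$(K_\alpha,\chi^\alpha)=S(\alpha)$, and that $(K_\alpha,\chi^\beta)=0$ whenever
$\ell(\beta)\le\ell(\alpha)$ and $\beta\not\le\alpha$.

Finally, moving up in the dominance order never increases $\ell$. So if
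$\ell(\beta)\le\ell(\alpha)$ and $(K_\alpha,K_\beta)\ne0$, then \eqref{eq:tri} gives
$\beta\le\alpha$. Then $\ell(\beta)=\ell(\alpha)$, and by symmetry $\alpha=\beta$. In the
same way $(K_\alpha,K_\alpha)=(K_\alpha,\chi^\alpha)$.
\end{proof}

By \eqref{eq:tri} and Lemma \ref{lem:orth}, we have $K_\alpha=K_{\chi^\alpha}$ for every
linear extension of the dominance order. It remains to evaluate the norm. The numbers
\[\gamma_i=\alpha_i+\alpha_{i+1}\qquad(1\le i<N)\]
form a partition $\gamma$ with $\ell(\alpha)$ parts. Put
$m_p=\lfloor m_\gamma(p)/2\rfloor$.

\begin{lem}\label{lem:norm} We have $S(\alpha)=\prod_p(q^2;q^2)_{m_p}$.
\end{lem}
\begin{proof}
Let $M$ be the multiplicity of $\gamma_1$ in $\gamma$. Thus $\alpha_i=\alpha_{i+2}$ for
$i<M$, while $\alpha_{M+2}$ is absent or differs from $\alpha_M$. We claim that
\begin{equation}\label{eq:S}
S(\alpha)=\begin{cases}S(\alpha')&\text{if $M$ is odd},\\
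S(\alpha')-q^MS(\alpha'')&\text{if $M$ is even.}\end{cases}
\end{equation}
For even $M$, the odd case applied to $\alpha'$ then gives $S(\alpha'')=S(\alpha')$.
Hence $S(\alpha)=(1-q^M)S(\alpha')$, and the lemma follows by induction on $N$.

To prove \eqref{eq:S}, write $w$ as the word $w(1)\cdots w(N)$. Suppose that
$\alpha_{j-1}=\alpha_{j+1}$ and that the letter $j$ precedes both $j-1$ and $j+1$.
Exchanging $j-1$ and $j+1$ then keeps $w\alpha=\alpha$ and $o(w)$, and reverses the sign.

The words with $w(1)=1$ contribute $S(\alpha')$. Now fix $w(1)=2k+1$ with $k\ge1$, so
that $\alpha_1=\alpha_3=\cdots=\alpha_{2k+1}$. If $\alpha_{2k}=\alpha_{2k+2}$, these
words cancel under the exchange of $2k$ and $2k+2$. Otherwise $w(2)=2i$ with $i\le k$.
For each $i<k$, the words cancel under the exchange of $2i-1$ and $2i+1$.

Only $w(1)=2k+1$, $w(2)=2k$ survives. This requires $\alpha_2=\alpha_{2k}$, which
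together with the previous conditions means $M=2k$. The first two letters take part in
$4k-1$ inversions, of which $2k$ are counted by $o$. Deleting the entries $\alpha_{2k}$
and $\alpha_{2k+1}$ from $\alpha$ gives $\alpha''$. So these words contribute
$-q^{2k}S(\alpha'')$.
\end{proof}

We have proved both formulas of Theorem \ref{thm:key}, with
$l=\lfloor\ell(\gamma)/2\rfloor$ and $k=\sum_pm_p$. So $k\le l$, with equality if and
only if at most one part of $\gamma$ has odd multiplicity. For $\alpha$ as in
\eqref{eq:Phi},
\[\gamma=(a_1,a_1,\ldots,a_j,a_j,a_0,a_{j+1},a_{j+1},\ldots,a_k,a_k).\]
Conversely, every $\gamma$ with at most one odd multiplicity has this form, with
$\sum a_i=\gamma_1+\gamma_3+\cdots=n$. It determines $\alpha$ by
$\alpha_i=\gamma_i-\gamma_{i+1}+\cdots$. Hence $k=l$ exactly on $\im\Phi$, and Theorem
\ref{thm:key} is proved.

\begin{rmk}
For type $A$, use $\Delta=\prod_{i<j}(1-u_j/u_i)/(1-qu_j/u_i)$, $N=\ell(\lambda)$, and a
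single series $E$. A pole at $1/x$ now replaces $E$ by $(1-xv)E/(1-qxv)$. The constant
$c_0$ never contributes, as all parts are positive. Starting from $E=(1-yv)/(1-v)$ gives
the first formula in \eqref{eq:A}. Starting from $E=\prod_j(1-qz_jv)/(1-z_jv)$ gives
$(1-q)^N\sum_{w\in\sym_N}w(z^\lambda/\Delta(z))$. Its leading coefficient is
$(1-q)^N\prod_p[m_\lambda(p)]!$, which yields orthogonality and the second formula.
\end{rmk}

\subsection{$q$-Kreweras numbers and positivity}
Theorem \ref{thm:formula} now reads
\[\Krew(W,\chi^\alpha,t;q)=q^{t(n-l)+l^2-2b(\alpha)+\sum_pm_p(m_p+1)-n}\,
\frac{\prod_{j=1}^l(q^{t-2j+1}-1)}{\prod_p\prod_{i=1}^{m_p}(q^{2i}-1)}.\]
This is \cite[Theorem 5.5]{kim20}, since $\gamma=(\mu+\nu)\cup(\mu_{\ge2}+\nu)$ in the
notation used there.

By \eqref{eq:tri}, the Green functions $q^{b(\alpha)}K_\alpha(1/q)$ form a
$\bZ[q]$-basis of $\bigoplus_\beta\bZ[q]\,q^{b(\beta)}\chi^\beta$. For odd $t$, the
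powers $x_1^t,\ldots,x_n^t$ span a copy of $V$. By the Koszul complex, $\cH_t$ is then
the character of $\bC[x_1,\ldots,x_n]/(x_1^t,\ldots,x_n^t)$. This is a finite-dimensional
quotient of $S^*(V)$, so $\cH_t$ lies in the lattice above. This proves Theorem
\ref{thm:int}.

For $\chi\in\im\Phi$ we have $R_\chi=\qbinom{(t-1)/2}{\mathbf m}_{q^2}\in\bN[q]$, which
proves Theorem \ref{thm:pos}.

\subsection{Cyclic sieving}
Realize $W$ as the centralizer of $c^n$ in $\sym_{2n}$, where $c=(1\,2\cdots2n)$. By
\cite[Theorem 4.5.6]{arm09}, the map of \ref{sec:Acyc} is a bijection from $\NC^{(s)}(W)$
to the centrally symmetric non-crossing partitions of $2sn$ points with block sizes
divisible by $s$.

Let $P$ be as in \eqref{eq:Phi}, so that $m_p$ is the multiplicity of $p$ among
$a_1,\ldots,a_k$. Then $w_1$ has type $P$ if and only if there are $2m_p$ non-central
blocks of size $sp$ for each $p$.

Put $d'=d/\gcd(d,2)$, which is the order of $\omega^2$. The fixed partitions are those
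invariant under the rotation of order $2d'$. By Lemma \ref{lem:rot},
\[\Fix(P,d)=\binom{sn/d'}{m_1/d',m_2/d',\ldots}\]
if $d'$ divides every $m_p$, and $\Fix(P,d)=0$ otherwise.

In $R_\chi=\qbinom{sn}{\mathbf m}_{q^2}$, the numerator
$[sn]_{q^2}\cdots[sn-k+1]_{q^2}$ has $\lceil k/d'\rceil$ factors with index divisible by
$d'$, and the denominator has $\sum_p\lfloor m_p/d'\rfloor$. So $R_\chi(\omega)=0$ unless
$d'$ divides every $m_p$. In that case Lemma \ref{lem:q}(1) gives the same multinomial
coefficient. Moreover, by \eqref{eq:Phi},
\[b(\chi)=\sum_{i\le j}\big((2i-1)a_i+a_0\big)+\sum_{i>j}2ia_i.\]
Cut $1,\ldots,k$ into intervals of length $d'$. On each interval $a_i$ is constant, so
each contributes a multiple of $d'$. Hence $d\mid2b(\chi)$, and \eqref{eq:cs} holds.

\section{Type $H_3$}\label{sec:H}

\subsection{Green functions}
Write $\chi_1>\cdots>\chi_{10}$ for the irreducible characters. We have
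$W=\alt_5\times\{\pm1\}$, where $\alt_5$ is the alternating group and $-1$ acts on
$\phi_{d,b}$ by $(-1)^b$. Also $V=\chi_2$, $\wedge^2V=\eps V=\chi_8$, and
$\eps=\chi_{10}$. Multiplication by $\eps$ exchanges the indices $1\leftrightarrow10$,
$2\leftrightarrow8$, $3\leftrightarrow7$, $4\leftrightarrow6$, and $5\leftrightarrow9$.
The character table of $\alt_5$ gives
\begin{gather*}
V\chi_2=\chi_1+\chi_3+\chi_8,\qquad V\chi_3=\chi_2+\chi_4+\chi_5+\chi_7,\\
V\chi_4=\chi_3+\chi_6+\chi_9,\qquad V\chi_5=\chi_3+\chi_6.
\end{gather*}
These rules determine multiplication by $\Lambda_q=1-qV+q^2\eps V-q^3\eps$.

Let $\kappa=1-q^2$, and define $K_1,\ldots,K_9$ by the middle column below. Each entry of
the last column is then $\Lambda_q\chi_i$ plus the indicated multiples of earlier rows.
For instance, row $5$ is $\chi_5-q(\chi_3+\chi_6)+q^2(\chi_4+\chi_7)-q^3\chi_9$ plus $q$
times row $3$.
\[\renewcommand{\arraystretch}{1.2}
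\begin{array}{|c|l|l|}\hline
i&K_i&\Lambda_qK_i\\\hline
1&\chi_1&\chi_1-q\chi_2+q^2\chi_8-q^3\chi_{10}\\
2&\chi_2+qK_1&\chi_2-q\chi_3+q^2\chi_7-q\chi_8+q^2\kappa\chi_{10}\\
3&\chi_3+qK_2&\chi_3-q\chi_4-q\chi_5+q^2\chi_6-q\chi_7+q^2\chi_9+q^3\kappa\chi_{10}\\
4&\chi_4+qK_3&\chi_4-q\chi_6-q\kappa\chi_9+q^4\kappa\chi_{10}\\
5&\chi_5+qK_3&\kappa(\chi_5-q\chi_6+q^4\chi_{10})\\
6&\chi_6-q^2K_3+qK_4+qK_5&\kappa(\chi_6-q\chi_7+q^5\chi_{10})\\
7&\chi_7-q^2K_2+qK_3+qK_6&\kappa(\chi_7-q\chi_8-q\chi_9+q^6\chi_{10})\\
8&\chi_8-q^2K_1+qK_2+qK_7&\kappa(\chi_8-q^2\chi_9-q(1-q^6)\chi_{10})\\
9&\chi_9-q^2K_3+q\kappa K_4+qK_7+q^2K_8&\kappa(\kappa\chi_9-q^3(1-q^6)\chi_{10})\\\hline
\end{array}\]
No $\chi_j$ with $j<i$ occurs in $\Lambda_qK_i$. So $K_i=K_{\chi_i}$, and its norm is the
coefficient of $\chi_i$ in the last column.

The functional $\br{\,\cdot\,,\Lambda_y}$ takes the values $1,-y,y^2$ on
$\chi_1,\chi_2,\chi_8$, and vanishes on the other $\chi_i$ with $i\le9$. Applying it to
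the middle column, we get $1$ for $i=1$, then $q^{b(\chi_i)-1}(q-y)$ for $2\le i\le7$,
and $q^{b(\chi_i)-6}(q-y)(q^5-y)$ for $i=8,9$. The character $\chi_{10}$ was treated in
\ref{sec:green}. This proves Theorem \ref{thm:key}, with the data listed next.

\subsection{$q$-Kreweras numbers and positivity}\label{sec:Hkre}
Theorem \ref{thm:formula} gives the fourth column below.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|}\hline
\chi&l&f_i&\Krew(W,\chi,t;q)&P\\\hline
\phi_{1,0}&0&&q^{3t-3}&H_3\\
\phi_{3,1}&1&&q^{2t-4}(q^{t-1}-1)&\\
\phi_{5,2}&1&&q^{2t-6}(q^{t-1}-1)&\\
\phi_{4,3}&1&&q^{2t-8}(q^{t-1}-1)&\\
\phi_{3,3}&1&2&q^{2t-6}[t-1]/[2]&I_2(5)\\
\phi_{4,4}&1&2&q^{2t-8}[t-1]/[2]&A_2\\
\phi_{5,5}&1&2&q^{2t-10}[t-1]/[2]&A_1\times A_1\\
\phi_{3,6}&2&2&q^{t-7}(q^{t-1}-1)[t-5]/[2]&\\
\phi_{3,8}&2&2,2&q^{t-9}[t-1][t-5]/[2]^2&A_1\\
\phi_{1,15}&3&2,6,10&[t-1][t-5][t-9]/([2][6][10])&\{1\}\\\hline
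\end{array}\]
For very good $t>e_l$, Theorems \ref{thm:int} and \ref{thm:pos} are visible in every row
but the last. With $x=q^2$ and $a=(t-1)/2$, the last entry is
$[a]_x[a-2]_x[a-4]_x/([3]_x[5]_x)$. One of $a,a-2,a-4$ is divisible by $3$, and one is
divisible by $5$. If these are different, the quotient is clearly in $\bN[x]$. If they
coincide, the other two are at least $11$ and lie in $3\bN+5\bN$, so Lemma \ref{lem:q}(2)
applies.

\subsection{Cyclic sieving}\label{sec:Hcyc}
We begin with a criterion valid for any $W$. Extend $(\delta_i)$ to all $i\in\bZ$ by
$\delta_{i+s}=c^{-1}\delta_ic$, so that the cyclic group acts by shifts. Let $h'$ be the
order of conjugation by $c$, and put $d'=d/\gcd(d,h/h')$. A chain is fixed by an element
of order $d$ if and only if $(\delta_i)$ has period $sh'/d'$. In particular, every chain
is fixed when $d'=1$. The unique chain with $w_1=c$ is always fixed, which settles
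$P=W$.

Any other chain is given by its \emph{support} $\{i\in\bZ/s\mid\delta_i\ne1\}$, of size
$k\ge1$, and by the \emph{word} $(\tau_1,\ldots,\tau_k)$ of its nontrivial entries.
Extend the word by $\tau_{i+k}=c^{-1}\tau_ic$. The chain is fixed if and only if
\begin{equation}\label{eq:crit}
\text{the support is invariant under $+\,sh'/d'$,\quad $d'\mid kh'$,\quad and
$(\tau_i)$ has period $kh'/d'$.}
\end{equation}

In type $H_3$ we have $c^5=-1$, $h'=5$, and $d'=d/\gcd(d,2)$. The elements strictly
between $1$ and $c$ are the $15$ reflections $\tau$ and the $15$ elements $c\tau$. None
of them commutes with $c$, because a $5$-cycle generates its own centralizer in $\alt_5$.
So the elements $c\tau$ form three orbits of size $5$ under conjugation by $c$.

These orbits contain the three two-letter subwords of $c=s_1s_2s_3$, so their types are
$I_2(5)$, $A_2$, and $A_1\times A_1$. An element of one of these types is a product of
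two reflections in $5$, $3$, or $2$ ways, respectively. Hence $c$ is a product of three
reflections in $5(5+3+2)=50$ ways.

For $d'=1$, each word of length $k$ gives $\binom sk$ chains. So $\Fix(P,d)=5s$ for each
$P$ of rank two, and for $P=A_1$ and $P=\{1\}$ the counts are
\[15s+50\binom s2=5s(5s-2),\qquad
s+30\binom s2+50\binom s3=\frac{s(5s-2)(5s-4)}3.\]

For $d'>1$, the condition $d'\mid5k$ leaves three cases.
\begin{enumerate}
\item $5\mid d'$. Then $(\delta_i)$ has period $s$, so each $\tau_i$ commutes with $c$.
The word is $(c)$, which forces $d'=5$ and $w_1=1$. This gives $s$ chains.
\item $d'=k=2$. Period $5$ gives $\tau_2=c^2\tau_1c^{-2}$. So $\tau_1$, $\tau_2$, and
$w_1$ are reflections, and $w_1=c\tau_2\tau_1=-(c^{-2}\tau_1)^2$. Then $c^{-2}\tau_1$ has
order $4$, which is impossible in $\alt_5\times\{\pm1\}$.
\item $d'=k=3$. Here $w_1=1$, and there are $s/3$ possible supports. The shift by $5$
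permutes the $50$ words with order dividing $3$, so the number of fixed words is $2$
modulo $3$. It is at most $15$, since a fixed word is determined by $\tau_1$. It is
divisible by $5$, since conjugation by $c$ acts freely. So it is $5$, and there are
$5s/3$ chains.
\end{enumerate}

On the other side, for $P$ of rank $2$, $1$, and $0$, the polynomial $R_\chi$ is
\[[5s]_x,\qquad[5s]_x[5s-2]_x,\qquad\frac{[5s]_x[5s-2]_x[5s-4]_x}{[3]_x[5]_x},\]
where $x=\omega^2$ has order $d'$. For $d'=1$ these equal the counts above. For $d'>1$
the first two vanish. By Lemma \ref{lem:q}(1), the third is $s$ for $d'=5$, is $5s/3$ for
$d'=3$, and is zero otherwise. As $b(\phi_{1,15})=15$, all of \eqref{eq:cs} holds.

\section{Type $I_2(m)$}\label{sec:I}

\subsection{Green functions}
Let $\psi_i$ be the character with value $2\cos(2\pi ij/m)$ at $c^j$ and value $0$ at the
reflections. Then $\psi_0=1+\eps$, $\psi_i=\phi_{2,i}$ for $0<i<m/2$, and
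$\psi_{m-i}=\psi_i$. We have $\Lambda_q=1-q\psi_1+q^2\eps$, $\eps\psi_i=\psi_i$, and
$\psi_1\psi_i=\psi_{i-1}+\psi_{i+1}$.

Put $T_0=1$ and $T_i=\psi_i+qT_{i-1}$. By induction on $i$,
\[\Lambda_qT_i=\psi_i-q\psi_{i+1}-q^i(1-q^2)\eps.\]
So $K_{\phi_{1,0}}=T_0$, and $K_{\phi_{2,i}}=T_i$ for $0<i<m/2$. The norm is $1$, except
that it is $1-q$ when $m=2i+1$, since then $\psi_{i+1}=\psi_i$.

For even $m$, let $\phi$ be $\phi'_{1,m/2}$ or $\phi''_{1,m/2}$. From
$\psi_{m/2}=\phi+\eps\phi$ and $\psi_1\phi=\psi_{m/2-1}$ we get
\[\Lambda_q(\phi+qT_{m/2-1})=(1-q^2)(\phi-q^{m/2}\eps).\]
So $K_\phi=\phi+qT_{m/2-1}$, with norm $1-q^2$.

For every $\chi\ne1,\eps$ these formulas give
$\br{K_\chi,\Lambda_y}=q^{b(\chi)}-yq^{b(\chi)-1}$. Together with \ref{sec:green}, this
proves Theorem \ref{thm:key}.

\subsection{$q$-Kreweras numbers and positivity}\label{sec:Ikre}
Theorem \ref{thm:formula} gives the following table.
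\[\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|}\hline
\chi&l&f_i&\Krew(W,\chi,t;q)&P\\\hline
\phi_{1,0}&0&&q^{2t-2}&I_2(m)\\
\phi_{2,i}\ \ (2i+1<m)&1&&q^{t-2i-1}(q^{t-1}-1)&\\
\phi_{2,(m-1)/2}\ \ (m\text{ odd})&1&1&q^{t-m+1}[t-1]&A_1\\
\phi'_{1,m/2},\ \phi''_{1,m/2}\ \ (m\text{ even})&1&2&q^{t-m+1}[t-1]/[2]&A_1',\ A_1''\\
\phi_{1,m}&2&2,m&[t-1][t-m+1]/([2][m])&\{1\}\\\hline
\end{array}\]
For very good $t>e_l$, only the last row needs an argument. Let $A$ be a multiple of $m$
among $t-1$ and $t-m+1$, and let $B$ be the other number. If $B$ is even, then $[A]/[m]$
and $[B]/[2]$ lie in $\bN[q]$. Otherwise $m$ is odd and $A$ is even. Then $2m\mid A$ and
$B\ge m+2$, so Lemma \ref{lem:q}(2) applies. This proves Theorems \ref{thm:int} and
\ref{thm:pos}.

\subsection{Cyclic sieving}
We use \eqref{eq:crit}, with $h'=m/\gcd(m,2)$. The elements strictly between $1$ and $c$
are the $m$ reflections.

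For $d'=1$, each reflection $w_1$ gives $s$ chains. So for $P$ of rank one,
$\Fix(P,d)$ is $ms$ if $m$ is odd and $ms/2$ if $m$ is even. For $P=\{1\}$ it is
$s+m\binom s2=s(ms-m+2)/2$.

For $d'>1$ there are two cases, and $w_1=1$ in both.
\begin{enumerate}
\item $k=1$. Then $d'\mid h'$, that is, $d\mid m$. The letter $\tau_1$ commutes with the
non-central rotation $c^{h'/d'}$, so $\tau_1=c$. This gives $s$ chains.
\item $k=2$. Then $\tau_{i+1}=\tau_ic$ for all $i$, so each of the $m$ words has minimal
period $m$. We need $m\mid2h'/d'$, which means that $m$ is odd and $d=2$. There are $s/2$
supports, and hence $ms/2$ chains.
\end{enumerate}

For $P$ of rank one, $R_\chi$ is $[ms]$ if $m$ is odd and $[ms]/[2]$ if $m$ is even. For
$P=\{1\}$ it is $[ms][ms-m+2]/([2][m])$. When $d'=1$, the values at $\omega$ are the
counts above. When $d'>1$, the rank one polynomials vanish. By Lemma \ref{lem:q}(1), the
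last one is $s$ if $d\mid m$, is $ms/2$ if $m$ is odd and $d=2$, and is zero otherwise.
As $b(\phi_{1,m})=m$, all of \eqref{eq:cs} holds. This completes the proof of Theorem
\ref{thm:cyc}.

\end{document}
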